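\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{pg}[subsection]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}
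\title[The Brauer group of $\M_{1,1}$ via residues]{The Brauer group of
$\M_{1,1}$ via the residue at the supersingular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antieau--Meier and Shin that, over an
algebraically closed field, the moduli stack of elliptic curves has Brauer group
$\Z/(2)$ in characteristic $2$ and $0$ otherwise. The nonzero class exists
because $\SL_2(\F_3)$ has no character of order $2$. The same method recovers
Shin's result for finite fields of characteristic $2$.
\end{abstract}
\maketitle

\section{Introduction}

For a field $k$, write $\M_{1,1,k}$ for the stack classifying elliptic curves
over $k$-schemes, and $\Br\M_{1,1,k}$ for its group of Morita classes of Azumaya
algebras.

For algebraically closed $k$, this group was determined by Antieau and Meier
\cite{AM} when $\chr k\neq2$ and by Shin \cite{Shin} when $\chr k=2$. This note
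gives a shorter proof of their combined result.

\begin{theorem}[{\cite{AM}, \cite[1.1]{Shin}}]\label{main}
If $k$ is algebraically closed, then
\[
\Br\M_{1,1,k}\simeq
\begin{cases}
0 & \text{if }\chr k\neq2,\\
\Z/(2) & \text{if }\chr k=2.
\end{cases}
\]
\end{theorem}

In characteristic $2$ the argument runs as follows. The complement of the
supersingular point has Brauer group $\Z/(2)$. A class extends across that point
exactly when its residue vanishes. The residue is a character of the automorphism
group $\SL_2(\F_3)$ of the supersingular curve, and such characters are killed by
$3$. So every class extends. It is essential to take the residue on the stack
itself: its \'etale charts are curves with perfect residue fields at closed
points, so the classical residue sequence applies even to $2$-torsion.

Evaluating the residue on a single Weierstrass family then gives Shin's second
theorem.

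\begin{theorem}[{\cite[1.2]{Shin}}]\label{finite}
If $k$ is finite of characteristic $2$, then $\Br\M_{1,1,k}$ is isomorphic to
$\Z/(12)\oplus\Z/(2)$ when $x^2+x+1$ has a root in $k$, and to $\Z/(24)$ when it
does not.
\end{theorem}

We know of two earlier proofs in characteristic $2$. Shin uses the complement of
the supersingular point for an upper bound. He obtains the group itself from
$\Pic\M_{1,1,k}$ and the flat cohomology of $\mu_2$, which he computes with
explicit cocycles for the action of $\GL_2(\F_3)$ on the Hesse family.
Di~Lorenzo and Pirisi \cite{DLP} treat all fields, including imperfect ones.
Their work is the closest to ours: they also write the generators as symbols on
an open substack and decide which are unramified, for which they develop a theory
of mod $p^r$ cohomological invariants. The proof below needs none of these tools.
Its inputs are Tsen's theorem, basic \'etale cohomology, and textbook facts about
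elliptic curves.

The note is organized as follows.

In Section~\ref{sec:general} we derive the residue sequence for a smooth stacky
curve and compare $\Br$ with $\HH^2(-,\Gm)$.

In Section~\ref{sec:prelim} we describe the open substack where $j\neq0,1728$.

In Section~\ref{sec:odd} we show that, over an algebraically closed field of
characteristic not $2$, no nonzero class extends from that substack.

In Section~\ref{sec:two} we finish the proof of Theorem~\ref{main}, and deduce
Theorem~\ref{finite} from a formula valid for all perfect fields of
characteristic $2$.

\begin{pg}[Attribution]
The preparatory statements are known, and we prove them to keep the note
self-contained. Lemma~\ref{residue} is Grothendieck's argument with the sheaf of
divisors (see \cite[III.2.22]{Milne}); residues on stacks are studied in
\cite[\S2]{AM}, \cite{Ach} and \cite[\S5]{LS}. Lemma~\ref{azumaya} is the usual
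pushforward argument, due to Gabber (see \cite[3.1.3.5]{Lieblich}). The
conclusions of Section~\ref{sec:prelim} appear in \cite[\S3]{Shin}. The local
vanishing in Lemma~\ref{local} follows an idea of Meier \cite{Meier}, developed
further by Achenjang \cite{Ach}. The main simplification is in
Section~\ref{sec:two}.
\end{pg}

\section{The Brauer group of stacky curves}\label{sec:general}

From now on $k$ is a perfect field and $\Gamma:=\Gal(\bar k/k)$. Cohomology of
stacks is taken on the small \'etale site. Cohomology and characters of profinite
groups are continuous. By a \emph{smooth stacky curve} we mean a smooth separated
Deligne--Mumford stack of finite type and pure dimension $1$ over $k$; no
tameness is assumed.

We use Tsen's theorem in the following form \cite[III.2.22(d)]{Milne}:
$\HH^2(C,\Gm)=0$ if $C$ is a smooth curve over $\bar k$, or the spectrum of a
field of transcendence degree $1$ over $\bar k$.

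\begin{pg}[Descent and symbols]\label{symbols}
Let $\ms X$ be a Noetherian Deligne--Mumford stack, and let $V\to\ms X$ be a
torsor under a finite or profinite group $G$, with $V$ an affine scheme. If
$\Pic V=0$, the Hochschild--Serre spectral sequence yields an exact sequence
\begin{equation}\label{HS}
0\to\HH^2(G,\OO(V)^\times)\to\HH^2(\ms X,\Gm)\to\HH^2(V,\Gm).
\end{equation}

For $\psi\in\HH^1(\ms X,\Q/\Z)$ and a unit $f$ on $\ms X$, the \emph{symbol}
$(\psi,f)$ is the image of $\psi$ under
\[
\HH^1(\ms X,\Q/\Z)\to\HH^2(\ms X,\Z)\xrightarrow{\,1\mapsto f\,}\HH^2(\ms X,\Gm).
\]
It is bilinear and commutes with pullback. When $\psi$ comes from a character of
$G$, the symbol comes from the class in $\HH^2(G,\OO(V)^\times)$ defined in the
same way. In particular, if $G=\Z/(2)$ and $\psi$ is the class of $V$, then
$(\psi,f)$ is the image of the class of $f$ in
\[
\HH^2(\Z/(2),\OO(V)^\times)=\OO(\ms X)^\times/\mathrm{Norm}(\OO(V)^\times),
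\]
so it vanishes when $f$ is a norm.
\end{pg}

\begin{lemma}\label{residue}
Let $\ms X$ be a smooth stacky curve and let $\Sigma$ be a finite set of
$k$-points of $\ms X$ with distinct images. Let $\ms Z$ be the reduced closed
substack supported on these images, and let $\ms U$ be its complement. For
$x\in\Sigma$, put $A_x:=\Aut(x_{\bar k})$. There is an exact sequence
\[
0\to\HH^2(\ms X,\Gm)\to\HH^2(\ms U,\Gm)\xrightarrow{\ \partial\ }
\bigoplus_{x\in\Sigma}\Hom(A_x\rtimes\Gamma,\Q/\Z),
\]
and the residue map $\partial=(\partial_x)$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item It commutes with base change to $\bar k$. It commutes with pullback along a
$k$-morphism $g:\ms X'\to\ms X$, where $(\ms X',\ms Z')$ is another such pair,
provided that $g^{-1}(\ms Z)=\ms Z'$ as closed substacks.
\item If $\psi$ is a character of $\Gamma$ and $f$ is a unit on $\ms U$, then
$\partial_x(\psi,f)=\ord_x(f)\,\psi$. Here $\ord_x$ is computed on an \'etale
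chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u:\ms U\to\ms X$ and $i:\ms Z\to\ms X$ be the inclusions. The \'etale charts
of $\ms X$ are smooth curves, so there is an exact sequence of sheaves
\begin{equation}\label{div}
1\to\Gm\to u_*\Gm\xrightarrow{\ \ord\ }i_*\Z\to0.
\end{equation}

For $q>0$ the sheaf $\mathrm R^qu_*\Gm$ is supported on $\ms Z$. Its stalk at a
geometric point of $\ms Z$ is $\HH^q(F,\Gm)$, where $F$ is the fraction field of
the strictly henselian local ring. Since $k$ is perfect, $F$ contains $\bar k$,
and it has transcendence degree $1$ over $\bar k$. The stalk therefore vanishes
for $q=1$ by Hilbert's Theorem 90 and for $q=2$ by Tsen's theorem. Hence
$\HH^2(\ms X,u_*\Gm)=\HH^2(\ms U,\Gm)$.

Again because $k$ is perfect, $\ms Z$ is \'etale over $k$, so it is the disjoint
union of the classifying stacks $\mathrm B\underline{\Aut}(x)$. The map
$\Spec\bar k\to\mathrm B\underline{\Aut}(x)$ is a torsor under
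$A_x\rtimes\Gamma$, whence
\[
\HH^q(\ms X,i_*\Z)=\HH^q(\ms Z,\Z)
=\bigoplus_{x\in\Sigma}\HH^q(A_x\rtimes\Gamma,\Z).
\]
A profinite group $G$ has $\HH^1(G,\Z)=0$ and $\HH^2(G,\Z)=\Hom(G,\Q/\Z)$. Thus
the required sequence is part of the cohomology sequence of \eqref{div}.

In both cases of (a), pulling back functions preserves orders of vanishing, and
so gives a morphism between the sequences \eqref{div}. For (b), note that the
composite $\Z\xrightarrow{1\mapsto f}u_*\Gm\to i_*\Z$ is multiplication by
$\ord_x(f)$ at $x$.
\end{proof}

\begin{lemma}\label{azumaya}
If a smooth stacky curve $\ms X$ has a finite \'etale cover by a scheme $Y$, then
the canonical injection $\Br\ms X\to\HH^2(\ms X,\Gm)$ is bijective.
\end{lemma}

\begin{proof}
The class of a $\Gm$-gerbe $\ms G\to\ms X$ lies in $\Br\ms X$ if $\ms G$ carries
a $1$-twisted vector bundle of everywhere positive rank, since the endomorphism
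algebra of this bundle descends to $\ms X$ \cite[3.1.2.1]{Lieblich}. By Tsen's
theorem $\ms G$ is trivial over $Y_{\bar k}$, hence over $Y_{k'}$ for some finite
extension $k'/k$. So $\ms G\times_{\ms X}Y_{k'}$ carries a $1$-twisted line
bundle. Its pushforward along the finite \'etale surjection onto $\ms G$ is the
required bundle.
\end{proof}

\section{Preliminary observations}\label{sec:prelim}

\begin{pg}\label{facts}
Put $\M:=\M_{1,1,k}$. We need the following classical facts.
\begin{enumerate}[(i)]
\item The stack $\M$ is a smooth stacky curve \cite[13.1.2]{Olsson}. For $N\geq3$
invertible in $k$, full level $N$ structures form a $\GL_2(\Z/(N))$-torsor
$Y(N)\to\M$, and $Y(N)$ is a smooth affine curve, finite over the $j$-line
\cite[4.7.2, 8.2.2]{KM}.
\item Every element of $k$ is the $j$-invariant of an elliptic curve over $k$.
Over an algebraically closed field, an elliptic curve is determined by $j$, and
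its automorphism group is $\{\pm1\}$ if $j\neq0,1728$
\cite[III.1.4, III.10.1]{Silverman}.
\item Over an algebraically closed field of characteristic $2$, the curve with
$j=0$ has automorphism group $\SL_2(\F_3)$. Indeed, this group has order $24$
\cite[III.10.1]{Silverman}, acts faithfully on the $3$-torsion \cite[2.7.2]{KM},
and preserves the Weil pairing.
\end{enumerate}
Set
\[
U:=\Spec k[j,j^{-1},(j-1728)^{-1}],\qquad \M^\circ:=\M\times_{\A^1}U.
\]
By (i) and Lemma~\ref{azumaya}, we may identify $\Br$ with $\HH^2(-,\Gm)$ for both
$\M$ and $\M^\circ$. By (ii), Lemma~\ref{residue} applies to
$\M^\circ\subset\M$. The elliptic curve
\begin{equation}\label{EU}
E_U:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
\end{equation}
over $U$ has invariant $j$ \cite[III.1.4]{Silverman}, so it defines a section
$e:U\to\M^\circ$ of the projection.
\end{pg}

\begin{lemma}\label{open}
The map $e$ is a torsor under $\Z/(2)$, which acts trivially on the scheme $U$.
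Let $\chi\in\HH^1(\M^\circ,\Q/\Z)$ be its class. If $k$ is algebraically closed,
then $f\mapsto(\chi,f)$ defines an isomorphism
\[
\OO(U)^\times/(\OO(U)^\times)^2\simeq\Br\M^\circ.
\]
\end{lemma}

\begin{proof}
Since $dj$ generates $\Omega^1_U$, the map of line bundles
$e^*\Omega^1_{\M^\circ}\to\Omega^1_U$ is surjective, hence bijective. So $e$ is
\'etale. Its base change along a map $S\to\M^\circ$, given by an elliptic curve
$E/S$, is the $S$-scheme of isomorphisms $j(E)^*E_U\to E$. By \ref{facts}(ii),
the group $\{\pm1\}$ acts simply transitively on every geometric fiber of this
\'etale $S$-scheme, which is therefore a torsor. The action does not change the
map to $U$. For the last assertion, apply \eqref{HS} to $e$: we have $\Pic U=0$
and $\HH^2(U,\Gm)=0$, and the norm for the trivial action is squaring.
\end{proof}

\section{The case \texorpdfstring{$\chr k$}{char k} is not
\texorpdfstring{$2$}{2}}\label{sec:odd}

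In this section $k$ is algebraically closed and $\chr k\neq2$. Characteristic $3$
needs no separate treatment.

\begin{lemma}\label{local}
For $c\in k$, put $\M_c:=\M\times_{\A^1}\Spec k[[j-c]]$. Then $\HH^2(\M_c,\Gm)$
has no element of order $2$.
\end{lemma}

\begin{proof}
Let $E/k$ have invariant $c$, and put $A:=\Aut E$. By \ref{facts}(i), the base
change of $Y(N)$ to $k[[j-c]]$ is the disjoint union of the spectra of its
complete local rings at the points above $c$. These points form one
$\GL_2(\Z/(N))$-orbit, with stabilizer $A$. Hence $\M_c\simeq[\Spec k[[t]]/A]$
for an action of $A$ by $k$-algebra automorphisms. As $k[[t]]$ is strictly
henselian, \eqref{HS} gives $\HH^2(\M_c,\Gm)=\HH^2(A,k[[t]]^\times)$.

Write $E$ as $y^2=x^3+a_2x^2+a_4x+a_6$. Its automorphisms have the form
$(x,y)\mapsto(u^2x+r,u^3y)$. The kernel of the homomorphism $u:A\to k^\times$ is
a subgroup of $(k,+)$, so it has no element of order $2$. A Sylow $2$-subgroup
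$P\subset A$ thus embeds in $k^\times$, and is cyclic. Restriction embeds the
$2$-primary part of $\HH^2(A,k[[t]]^\times)$ in
\[
\HH^2(P,k^\times)\oplus\HH^2(P,1+tk[[t]]).
\]
The first summand is $k^\times/(k^\times)^{|P|}=0$. The second vanishes because
squaring is bijective on $1+tk[[t]]$.
\end{proof}

\begin{pg}[Proof of Theorem~\ref{main} for $\chr k\neq2$]
Let $\alpha\in\Br\M$. By Lemma~\ref{open}, its restriction to $\M^\circ$ is
$(\chi,f)$, where $f=j^a(j-1728)^b$ for some integers $a,b$. Restriction is
injective by Lemma~\ref{residue}, so $2\alpha=0$.

Let $c\in\{0,1728\}$ and $K:=k((j-c))$. By Lemma~\ref{local}, $\alpha$ vanishes
on $\M_c$, so $(\chi,f)$ vanishes on $\M^\circ\times_U\Spec K$. The base change
of $e$ exhibits $\Spec K$ as a $\Z/(2)$-torsor over this stack, and the
injectivity in \eqref{HS} shows that $f$ is a square in $K$. Thus $a$ and $b$ are
even, and $\alpha=0$. \qed
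\end{pg}

\section{The case \texorpdfstring{$\chr k$}{char k} is
\texorpdfstring{$2$}{2}}\label{sec:two}

Now let $\chr k=2$. Then $U=\Spec k[j,j^{-1}]$, and the reduced complement
$\ms Z$ of $\M^\circ$ has a single point, given by the supersingular curve
$E_0:y^2+y=x^3$.

\begin{pg}[Proof of Theorem~\ref{main} for $\chr k=2$]\label{geometric}
Let $k$ be algebraically closed. By Lemma~\ref{open}, the group $\Br\M^\circ$ has
order $2$, with generator $(\chi,j)$. Lemma~\ref{residue} and \ref{facts}(iii)
give an exact sequence
\[
0\to\Br\M\to\Z/(2)\xrightarrow{\ \partial\ }\Hom(\SL_2(\F_3),\Q/\Z).
\]
The group $\SL_2(\F_3)$ is generated by elementary matrices, which have order
$3$. So the last term is killed by $3$. Hence $\partial=0$ and
$\Br\M\simeq\Z/(2)$. \qed
\end{pg}

For a function $a$ on a $k$-scheme, let $[a]\in\HH^1(-,\Q/\Z)$ be the class of
the $\Z/(2)$-torsor $w^2+w=a$. It is additive in $a$. If $a$ is a unit, then it
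is the norm of the unit $w$, so \ref{symbols} gives
\begin{equation}\label{AS}
([a],a)=0.
\end{equation}
Let $\varepsilon:=[1]\in\Hom(\Gamma,\Q/\Z)$. This character is zero exactly when
$x^2+x+1$ has a root in $k$. The next proposition is a form, for perfect fields,
of \cite[Theorem 9.1]{DLP}.

\begin{proposition}\label{perfect}
For every perfect field $k$ of characteristic $2$,
\[
\Br\M\simeq\Br k\oplus
\{(\psi,n)\in\Hom(\Gamma,\Q/\Z)\oplus\Z/(2)\;:\;12\psi+n\varepsilon=0\}.
\]
\end{proposition}

\begin{proof}
Apply \eqref{HS} to the $(\Gamma\times\Z/(2))$-torsor $U_{\bar k}\to\M^\circ$.
Since $\OO(U_{\bar k})^\times=\bar k^\times\times j^{\Z}$, we get
\[
\Br\M^\circ=\HH^2(\Gamma\times\Z/(2),\bar k^\times)\oplus
\Hom(\Gamma\times\Z/(2),\Q/\Z).
\]
The first summand is $\Br k$, because squaring is bijective on $\bar k^\times$.
So each class on $\M^\circ$ is uniquely of the form
\[
\alpha=\beta+(\psi,j)+n(\chi,j)
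\]
with $\beta\in\Br k$, $\psi\in\Hom(\Gamma,\Q/\Z)$ and $n\in\Z/(2)$. It extends to
$\M$ if and only if the character $\partial\alpha$ of $\SL_2(\F_3)\rtimes\Gamma$
is zero. By \ref{geometric} and base change to $\bar k$, this character vanishes
on $\SL_2(\F_3)$. It remains to show that its restriction to $\Gamma$ is
$12\psi+n\varepsilon$.

Consider the elliptic curve
\[
y^2+txy+y=x^3\qquad\text{over }T:=\Spec k[t,(t^3+1)^{-1}].
\]
It has $j=t^{12}/(t^3+1)$, and its fiber at $t=0$ is $E_0$. The space of
nonsingular Weierstrass equations is smooth over $\M$, so the preimage of $\ms Z$
in it is reduced. Since $j=a_1^{12}/\Delta$, this preimage is cut out by $a_1$.
Hence the preimage of $\ms Z$ in $T$ is the reduced point $t=0$. By
Lemma~\ref{residue}(a), the restriction of $\partial\alpha$ to $\Gamma$ is the
residue at $t=0$ of the pullback of $\alpha$ to $T\setminus\{0\}$.

On $T\setminus\{0\}$, put $s:=t^{-3}$. Both $s$ and $s+1$ are units, and
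$j^{-1}=s^3(s+1)$. Substituting $(t^2(x+s),\,t^3(y+s^2))$ for $(x,y)$ turns our
curve into
\[
y^2+xy=x^3+sx^2+j^{-1}.
\]
The curve \eqref{EU} is $y^2+xy=x^3+j^{-1}$. The two isomorphisms between them
are $y\mapsto y+wx$ with $w^2+w=s$, so $\chi$ pulls back to $[s]$. Using
$2[s]=0$, and \eqref{AS} for $a=s$ and $a=s+1$, we find that $(\chi,j)$ pulls
back to
\[
([s],s^3(s+1))=([s],s+1)=([s+1]+[1],s+1)=(\varepsilon,s+1).
\]
At $t=0$, the functions $j$ and $s+1$ have orders $12$ and $-3$. The class
$\beta$ extends to $T$, so its residue is zero. By Lemma~\ref{residue}(b), the
residue of the pullback of $\alpha$ is
$12\psi-3n\varepsilon=12\psi+n\varepsilon$.
\end{proof}

\begin{pg}[Proof of Theorem~\ref{finite}]
For finite $k$ we have $\Br k=0$, and evaluation at Frobenius identifies
$\Hom(\Gamma,\Q/\Z)$ with $\Q/\Z$. If $x^2+x+1$ has a root in $k$, then
$\varepsilon=0$, and Proposition~\ref{perfect} gives
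$\Br\M\simeq\Z/(12)\oplus\Z/(2)$. Otherwise $\varepsilon=\frac12$. The equation
$12\psi+n\varepsilon=0$ then has a solution $n$ exactly when $24\psi=0$, and this
solution is unique. So $\Br\M\simeq\Z/(24)$. \qed
\end{pg}

\end{document}
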